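# Conjugation and convergence of cascades of every order of appearance

Claude

*Autonomous unpublished manuscript*

## Abstract

Inside a chaotic band of the logistic map, the periodic windows of a given period can be numbered in their order of appearance. The first one (for odd period) and the last one are known to be generated from the Feigenbaum cascade and to converge to band-merging Misiurewicz points. Here the $k$-th appearance is treated. Its pattern is generated from the Feigenbaum cascade for exponentially many $k$, in ranges that cannot be enlarged in general. Its topological entropy is determined asymptotically, uniformly in all $k$. In any band of any window, the $k$-th first appearance of relative period $p$ converges to the band-merging point if and only if $\limsup k^{1/p}\le\sqrt2$, and the rate is obtained for every $k$. It is also proven that a kneading determinant has at most one zero of modulus less than $1/\sqrt2$. This yields a count of windows with the optimal uniform error term, and the sharp bound $\sqrt2$ for the other Galois conjugates of unimodal growth rates.

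## 1 Introduction

Many dissipative systems reach chaos by period doubling, and their return maps behave like the logistic equation

$$x_{i+1}=f_\mu(x_i)=\mu x_i(1-x_i),\qquad 0<\mu\le4 .$$

Beyond the Myrberg-Feigenbaum point, its bifurcation diagram consists of chaotic bands that merge at Misiurewicz points. The bands are interrupted by periodic windows, in the order found by Metropolis, Stein and Stein [1]. About $2^{p-1}/p$ windows have period $p$. To identify one of them, its order of appearance $k$ must also be given.

San Martín and Rodríguez-Pérez [2] dealt with $k=1$. They showed that the saddle-node cascades [3] of the last appearance orbits are F-harmonics [4] of the Feigenbaum cascade. They also showed that the first appearance orbits of odd period in one band and the last appearance orbits in the next band have a common limit.

Less is known about higher appearances. The block structure of the patterns is described in [5]. Abdulla et al. [6, 7] classified the second minimal odd orbits. They observed numerically that the first few appearances follow a universal ordering, and converge at a rate independent of $k$. Jonker [8] and Du [9] counted the orbits forced by an odd period. For fixed $k$, geometric convergence belongs to the classical scaling theory near Misiurewicz points [10, 11, 12]. For fixed $\mu$, the asymptotic number of windows follows from the zeta function of Milnor and Thurston [13], with an error depending on $\mu$ that degenerates at band merging.

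This paper aims at results valid for all $k$ at once. The main one concerns the growth rate $s=e^{h_{\rm top}}$ at the $k$-th window of period $p$ in the widest band. Uniformly in $k$, as $p\to\infty$,

$$2^p-s^p\sim(2k-1)p\quad\text{(counting from the end)},$$

$$s^p-(2/s)^p\sim(2k-1)p\quad\text{(counting from the beginning, $p$ odd)}.$$

For even $p$ the second law is replaced by one containing a logarithm of $k$.

We also obtain a sharp zero-free region for kneading determinants. Tiozzo [14] showed that, for $s>\sqrt2$, the point $1/s$ is the only zero in $|t|\le1/s$. We enlarge this disc to $|t|\le1/\sqrt2$. In connection with a problem of Thurston [15], Thompson [16] proved that non-real Galois conjugates of unimodal growth rates have modulus bounded away from $2$. We obtain the optimal bound $\sqrt2$ for all conjugates other than $s$.

The paper is organized as follows. Section 2 contains the definitions and the known results that are used. Section 3 extends the conjugation of cascades to higher appearances. Section 4 proves the zero-free region, the counting theorem and the laws above. Section 5 carries them to any window and gives the convergence theorem. Section 6 discusses the results. Four lemmas are proven in the Appendix.

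## 2 Definitions

**Definition 1.** The kneading sequence $K(\mu)=K_1K_2\dots$ has $K_i=L$, $C$ or $R$ according as $f_\mu^i(1/2)$ is less than, equal to or greater than $1/2$. It stops at the first $C$. If this occurs at place $p$, then $\mu$ is superstable of period $p$ and $W=\hat WC$ is its *pattern*. (In [2] the $C$ is written first.) The number of superstable parameters of period $p$ in $(0,\mu]$ is $N_p(\mu)$.

**Definition 2.** A word is even or odd according to its number of $R$'s. Let $b_i\in\{0,1\}$ be the parity of the first $i$ letters, and put $\theta_i=(-1)^{b_i}$, $\theta_0=1$. The *parity word* of a pattern of period $p$ is $b=b_1\dots b_{p-1}$.

Sequences are compared at their first difference, with $L<C<R$ after an even prefix and the reverse order after an odd one. Thus patterns of equal period are ordered like their parity words read in binary. A sequence is *maximal* if none of its shifts exceeds it.

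**Definition 3.** If $K(\mu)$ is infinite, the kneading determinant is $D_\mu(t)=\sum_{i\ge0}\theta_it^i$. For a pattern $W$ of period $p$ we put

$$\Pi_W(t)=\sum_{i<p}\theta_it^i,\qquad D_\mu(t)=\frac{\Pi_W(t)}{1+t^p}.$$

The growth rate is $s(\mu)=\exp h_{\rm top}(f_\mu)$. Throughout, $r=1/\sqrt2$ and $\varphi=(1+\sqrt5)/2$.

**Definition 4.** Given a pattern $A=\hat AC$ and a binary word $b=b_1\dots b_{p-1}$, the *$b$-harmonic* of $A$ is

$$H_b(A)=\hat Ax_1\hat Ax_2\dots\hat Ax_{p-1}\hat AC,$$

where $x_i\in\{L,R\}$ is chosen so that $\hat Ax_1\dots\hat Ax_i$ has parity $b_i$. For $b=11\dots1$ this is the F-harmonic $H_F^{(p-1)}(A)$ of [4]. If $b$ is the parity word of $W$, then $H_b(A)$ is the Derrida-Gervois-Pomeau product $A*W$ [17]. The product with an infinite sequence is defined in the same way.

**Definition 5.** Let $P_{0,q}$ be the pattern of a $q$-periodic window. Its Feigenbaum cascade is given by $P_{n+1,q}=P_{n,q}*RC$. Let $M_{n,q}$ be the parameter with kneading sequence $P_{n,q}*RL^\infty$. The *$n$-band* of the window is $(M_{n+1,q},M_{n,q}]$. Since $RC*RL^\infty=RLR^\infty$, we have $K(M_{n+1,q})=P_{n,q}*RLR^\infty$.

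The canonical window has $P_{0,1}=C$, and for it the index $q$ is dropped. Thus $M_0=4$, $K(M_1)=RLR^\infty$, and

$$D_4(t)=\frac{1-2t}{1-t},\qquad D_{M_1}(t)=\frac{1-2t^2}{1+t}.$$

**Definition 6.** The *$k$-th first (last) appearance* of relative period $p$ in the $n$-band is the $k$-th smallest (largest) superstable parameter of period $p\,2^nq$ in that band. Letting $n$ vary with $p$ and $k$ fixed gives a cascade. For orbits born in a saddle-node bifurcation, it is the saddle-node cascade of [3].

We write $[t^p]g$ for a Taylor coefficient, and $X\asymp X'$ when $X/X'$ lies between two positive constants. Implied constants are absolute, except in Section 5 and Lemma 4, where they may depend on the band.

**Theorem 1** (known results [13, 17, 18, 19, 20]).

(a) *Kneading sequences are maximal and $K(\mu)$ is non-decreasing. Every maximal sequence occurs, and every maximal pattern $W$ occurs exactly once. Just to its left (right), the kneading sequence is $(\hat Wx)^\infty$ with $\hat Wx$ even (odd).*

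(b) *The function $s(\mu)$ is continuous and non-decreasing. If $s=1$, then $D_\mu$ has no zeros in $|t|<1$. If $s>1$, then $1/s$ is a zero of least modulus, and $f_\mu$ is semiconjugate to $T(x)=1-s|x|$ by a non-decreasing map sending $1/2$ to $0$.*

(c) *The product $*$ is associative. For a pattern $A$ of period $w$, the map $K\mapsto A*K$ is an increasing bijection from the kneading sequences $K\ge C$ onto those between $A$ and $A*RL^\infty$. The determinant of $A*K$ is $\Pi_A(t)D_K(t^w)$.*

(d) *Each $M=M_{n,q}$ is the only parameter with its kneading sequence. For $f_M$, distinct points have distinct itineraries, and some iterate $f_M^\ell(1/2)$ is a repelling periodic point $z$. If $z(\mu)$ is its continuation, then $f_\mu^\ell(1/2)-z(\mu)$ has a simple zero at $M$.*

## 3 Conjugation of cascades of higher order

Let $\langle j\rangle_a$ be the binary expansion of $j$ with $a$ digits, and let $\tau$ be the substitution $0\mapsto01$, $1\mapsto10$.

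**Theorem 2** (Conjugation in the canonical window). *Let $n\ge0$.*

(i) *For $p\ge5$ and $1\le k\le2^{\lfloor p/2\rfloor-1}$, the $k$-th last appearance of relative period $p$ in the $n$-band has pattern*

$$H_b(P_n),\qquad b=\langle2^{p-1}-k\rangle_{p-1}.$$

(ii) *For $p=2a+3\ge3$ and $1\le k\le2^{\lfloor p/3\rfloor-1}$, the $k$-th first appearance has pattern*

$$H_b(P_n),\qquad b=11\,\tau(\langle k-1\rangle_a).$$

*Formula (i) fails at the next value of $k$ for every even $p$. Formula (ii) fails at the next value of $k$ for every odd $p\ge9$ divisible by $3$.*

**Proof.** By Theorem 1(c), the patterns of the $n$-band are the products $P_n*W=H_b(P_n)$, with $W$ in the $0$-band, and they occur in the same order. So we may take $n=0$.

*(i) Last appearances.* Put $\ell=\lceil p/2\rceil-1\ge2$. The words of length $p$ that begin with $RL^\ell$ and end with $C$ are the $2^{\lfloor p/2\rfloor-1}$ largest ones, and they exceed $RLR^\infty$. It remains to see that they are maximal.

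A shift beginning with $L$ or $C$ is smaller than the word. A proper shift beginning with $R$ has at most $p-\ell-3\le\ell-1$ letters between that $R$ and the final $C$. Hence it departs from $RL^\ell$, and is smaller too.

For even $p$, the next word is $RL^{\ell-1}RRL^{\ell-1}C$. Its shift $RL^{\ell-1}C$ exceeds it, so it is not a pattern.

*(ii) First appearances.* We use the gaps and the place $m$ defined in Lemma 1. The gaps add up to the odd number $p-2$, so an odd number of them are odd. Call a word *simple* if the first gap is its only odd gap. The simple words are

$$RL\,x_1R\,x_2R\dots x_aR\,C,\qquad x_i\in\{L,R\}.$$

Their parity words are $11\,\tau(\beta)$ with $\beta\in\{0,1\}^a$, and they are ordered like the $\beta$'s.

Every simple word exceeds $RLR^\infty$. A proper shift beginning with $RL$ begins with $RLR^{g-1}x$, where $g$ is even and $x\ne R$, so it is smaller than $RLR^\infty$. The other shifts are smaller than any word beginning with $RL$. Hence simple words are maximal.

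A pattern that is not simple has at least three odd gaps, and Lemma 1 gives $p-2\ge3(m-2)$. Put $j=\lceil a/3\rceil$. Then all patterns with $m\ge2j+3$ are simple. They are those for which $\beta$ begins with $j$ zeros, and there are $2^{a-j}=2^{\lfloor p/3\rfloor-1}$ of them. Patterns with smaller $m$ are larger, which proves (ii).

If $p=3(2j+1)\ge9$, the next simple word has parity word $11(01)^{j-1}10(01)^{2j}$. The pattern $RLR^{2j-2}C*RLC$ is not simple, and its parity word $11(01)^{j-1}10(01)^j00(10)^{j-1}$ is smaller. So the formula fails there. ◀

The case $k=1$ is in [2]. The simple words account for the powers of $2$ in Jonker's bound [8], and the threshold $p/3$ agrees with an observation of Du on his tables [9, Remark 3].

**Corollary to Theorem 2** (Ordering law). *In a given band, the first appearances $(p,k)$ covered by Theorem 2(ii) occur in the same order as the dyadic numbers*

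$$\frac{2k-1}{2^{(p-1)/2}}.$$

**Proof.** This number is $0.\beta1$ in binary, where $\beta=\langle k-1\rangle_a$. If neither of $\beta,\beta'$ is a prefix of the other, both orders are decided at their first difference. If $\beta$ is a proper prefix of $\beta'$, the shorter pattern has its $C$ at the place where the longer one has parity $\beta'_{a+1}$. In both orders the longer one is larger exactly when $\beta'_{a+1}=1$. ◀

For any bound on $k$, this determines the ordering studied numerically in [6], for all large $p$.

### Examples

For $p=7$ and $k=2$ we get $b=110110$. The corresponding cascade begins with

$$H_b(C)=RLRRLRC,\qquad H_b(RC)=RL\,RR\,RL\,RL\,RR\,RL\,RC.$$

Writing $p_k$ for the pair $(p,k)$, the numbers $1/16,2/16,\dots,8/16$ give the order

$$9_1<7_1<9_2<5_1<9_3<7_2<9_4<3_1 .$$

## 4 Location of all first and last appearance orbits

Beyond the ranges of Theorem 2, the orbits will be located through the zeros of $D_\mu$. Zeros are counted with multiplicity.

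**Theorem 3** (Zero-free region).

(i) *If $\mu>M_1$, then $1/s(\mu)$ is the only zero of $D_\mu$ in $|t|\le r$. If $\mu\le M_1$, there is no zero in $|t|<r$.*

(ii) *For every $\mu$ there are at most two zeros in $|t|\le0.708$.*

The radius $r$ is optimal, since $D_{M_1}$ vanishes at $\pm r$.

**Proof.** Let $\mu>M_1$, so that $s\ge\sqrt2$. By Theorem 1(a) and Definition 3, we may assume that $K=K(\mu)$ is infinite.

*Step 1: removing the leading zero.* We use a factorization due to Solomyak [21] and Thompson [16]. Put $y_i=\theta_iT^{i+1}(0)$. By the semiconjugacy, $T^i(0)\ge0$ when $K_i=R$ and $T^i(0)\le0$ when $K_i=L$. Hence $y_i=\theta_i+sy_{i-1}$, and

$$D_\mu(t)=(1-st)Y(t),\qquad Y(t)=\sum_{i\ge0}y_it^i .$$

Here $y_0=1$, $y_1=s-1$ and $y_2=s^2-s-1$. Moreover $|y_i|\le1$ and $|y_{i+1}|=\bigl|1-s|y_i|\bigr|$.

*Step 2: $Y$ has at most one zero in $|t|\le0.708$.* Let $r_0=\sqrt3/2$, and let $g=\sum g_it^i$ be analytic in the unit disc with $g_0=1$. For any collection of its zeros $z_j$ in $|t|<r_0$, Jensen's formula and Parseval's identity give

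$$\prod_j\frac{r_0}{|z_j|}\le\Bigl(\sum_i|g_i|^2(3/4)^i\Bigr)^{1/2}.\tag{1}$$

This inequality is a standard tool for series with bounded coefficients [22]. Suppose that $Y$ has two zeros in $|t|\le0.708$. They contribute more than $1.496$ to the product.

If $s\ge\varphi$, apply (1) to $D_\mu$, including the zero $1/s$. The right side is $2$, while the left side exceeds $1.496\,r_0\varphi>2.09$. This is a contradiction.

If $\sqrt2\le s\le\varphi$, apply (1) to $Y$. Grouping the terms in threes,

$$\sum_iy_i^2(3/4)^i=\sum_j(27/64)^j\,V(|y_{3j}|),$$

$$V(x)=x^2+\tfrac34(1-sx)^2+\tfrac9{16}\bigl(1-s|1-sx|\bigr)^2 .$$

The function $V$ is convex on $[0,1/s]$ and on $[1/s,1]$, so its maximum on $[0,1]$ is attained at $0$, $1/s$ or $1$. We have $V(0)<1$, $V(1/s)\le17/16$ and

$$V(1)=1+\tfrac34(s-1)^2+\tfrac9{16}(s^2-s-1)^2 .$$

This last expression is convex in $s\ge\sqrt2$. It equals $1.225\ldots$ at $\sqrt2$ and $1.286\ldots$ at $\varphi$. So the sum is less than $1.29\cdot64/37<2.232<1.496^2$, again a contradiction.

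*Step 3: $D_\mu>0$ on $[-r,0]$.* Let $2=\ell_0<\ell_1<\dots$ be the places of the $L$'s in $K$. By Lemma 1 there are at least two. For $0<u\le r$,

$$(1-u)D_\mu(-u)=1-2u^2+2u^{\ell_1}-2u^{\ell_2}+\dots>1-2u^2\ge0 .$$

*Step 4: $D_\mu(r)<0$.* If $K$ begins with $RLL$, then $s\ge\varphi$, the growth rate of $RLC$. So $y_2\ge0$ and

$$Y(r)\ge1+(\varphi-1)r-\frac{r^3}{1-r}>0,$$

while $1-sr<0$.

Otherwise $m=\ell_1\ge5$, and all gaps are at least $2$ by Lemma 1. By the same lemma,

$$(1+r)D_\mu(r)=-2r^m\Bigl(1+\sum_{j\ge2}\sigma_jr^{\ell_j-m}\Bigr),\qquad\sigma_j=\pm1 .$$

The moduli of the terms in the sum add up to at most $\frac12+\frac14+\dots=1$. Equality requires all these gaps to equal $2$, and then the signs alternate. So the bracket is positive.

*Step 5: conclusion.* Non-real zeros come in pairs. By Steps 3 and 4, the number of zeros of $D_\mu$ in $|t|\le r$ is therefore odd. By Step 2 it is at most two, hence it is one. This proves (i) and (ii) for $\mu>M_1$.

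If $\mu\le M_1$, then $s\le\sqrt2$, and (i) follows from Theorem 1(b). If also $s>1$, Theorem 1(c) gives $D_\mu(t)=(1-t)D_{\mu'}(t^2)$ for some $\mu'$. By (i), $D_{\mu'}$ has at most one zero in $|t|<r$. Since $0.708^2<r$, (ii) follows. ◀

**Theorem 4** (Counting windows). *Uniformly in $\mu$ and $p$,*

$$\bigl|2pN_p(\mu)-s(\mu)^p\bigr|\le2^{p/2}+O(1.413^p).$$

Note that $1.413<\sqrt2$. The term $2^{p/2}$ is optimal, constant included, because $N_p(M_1)=0$ for odd $p\ge3$.

**Proof.** By Lemma 2, $2pN_p(\mu)=\sum z^{-p}+O(2^{p/3})$, where the sum runs over the boundedly many zeros in $|t|\le0.85$. Those with $|z|>0.708$ contribute $O(1.413^p)$.

If $1/s>0.708$, there are no other zeros, and $s^p\le1.413^p$. Otherwise, by Theorem 3, the remaining zeros are $1/s$ and at most one more, which has modulus at least $r$. ◀

Near the ends of the band, the error in Theorem 4 exceeds the number of windows that we want to count. The next theorem covers these regions as well.

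**Theorem 5** (Location of every appearance). *Consider a superstable parameter $\mu$ of period $p$ in $(M_1,4]$, with growth rate $s$. The following hold uniformly in $p$ and $k$.*

(i) *If $\mu$ is the $k$-th last appearance, then*

$$2^p-s^p=(2k-1)\,p\;e^{O(p\,0.9^p)} .$$

(ii) *If $\mu$ is the $k$-th first appearance and $p$ is odd, then*

$$s^p-(2/s)^p=(2k-1)\,p\;e^{O(\log p/p)} .$$

(iii) *If $\mu$ is the $k$-th first appearance and $p$ is even, then*

$$\bigl(s^{p/2}-(2/s)^{p/2}\bigr)^2=\frac{p^2k}{\min\{\log_2(k+1),\,p/2\}}\;e^{O(\log\log(k+2)/\log(k+2))} .$$

**Proof.** Both sides of each formula are positive, so we may assume that $p$ is large. Let $W$ be the pattern. Put $\mu_*=4$ in (i), and $\mu_*=M_1$ in (ii) and (iii). Let $m\le p$ be the first place at which $W$ differs from $K(\mu_*)$. Let $\rho=0.9$, and let $m_0$ be a large odd constant for which Lemma 3 applies.

We evaluate $E_p(\mu)-E_p(\mu_*)$ by formula (9) of Lemma 2.

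- The divisor $d=p$ contributes $-2p(k-1)$ in case (i), and $2pk$ in the other cases.
- Patterns between $\mu$ and $\mu_*$ share their first $m-1$ letters, so at most $2^{d-m}$ of them have period $d$. The other divisors therefore contribute $O(p2^{p/3-m})$.

Also, by Definition 3, $E_p(\mu)=p-p[t^p]\log\bigl((1-t)\Pi_W\bigr)$.

**Last appearances with $m\ge m_0$.** We have $(1-t)\Pi_W=1-2t+U(t)$. The polynomial $U$ begins with $2t^m$, or equals $t^m$ if $m=p$. Its non-zero coefficients alternate in sign and do not increase in modulus.

By Lemma 3, $1/s=1/2+O(2^{-m})$. Hence $2/s-1=U(1/s)\asymp2^{-m}$, that is,

$$\log(2/s)\asymp2^{-m}.\tag{2}$$

Since $E_p(4)=2^p$, Lemma 3 gives

$$2^p-s^p=(2k-1)p+O(p\rho^{2m-p})+O(p2^{p/3-m}).$$

By (2), the left side is at least a constant times $2^{p-m}$. The relative errors are thus of orders $p\rho^m(2\rho)^{m-p}\le p\rho^p$ and $p2^{-2p/3}$. This proves (i) in this case.

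**First appearances with $m\ge m_0$.** By Lemma 1, $(1+t)\Pi_W=1-2t^2-Q(t)$. Let $Q_0$ be the part of $Q$ that precedes the end of the second odd gap, or all of $Q$ if there is no such gap. Then $Q_0$ is an odd polynomial whose non-zero coefficients alternate in sign, and $Q-Q_0=O(|t|^{2m-2})$ for $|t|\le\rho$.

Put $\delta=Q_0(r)/2$. The alternation gives $r^m\le2\delta\le2r^m$. The function $Q_0(t)/t^m$ has bounded derivative near $r$, and $m^2\delta$ is bounded. Therefore

$$Q(\pm re^x)=\pm2\delta(1+mx)+O(\delta^2)\qquad\text{for }x=O(\delta).$$

By Lemma 3, the zeros in $|t|\le\rho$ are $1/s=re^{-\epsilon}$ and $-re^{\epsilon'}$, with $\epsilon,\epsilon'=O(\delta)$. They satisfy

$$1-e^{-2\epsilon}=2\delta(1-m\epsilon)+O(\delta^2),\qquad e^{2\epsilon'}-1=2\delta(1+m\epsilon')+O(\delta^2).$$

Thus $\epsilon=\delta-m\delta^2+O(\delta^2)$ and $\epsilon'=\delta+m\delta^2+O(\delta^2)$. For $m_0$ large enough, this gives

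$$\epsilon=\log(s/\sqrt2)\asymp2^{-m/2},\qquad\eta:=\epsilon'-\epsilon=(2m+O(1))\,\epsilon^2>0 .\tag{3}$$

The factor $(1-t)/(1+t)$ is common to $(1-t)\Pi_W$ and $(1-t)D_{M_1}$, and it cancels in $E_p(\mu)-E_p(M_1)$. Lemma 3 now gives

$$2^{p/2}\bigl[e^{p\epsilon}-1+(-1)^p(e^{-p\epsilon'}-1)\bigr]=(2k-1)p+O(p\rho^{2m-p})+O(p2^{p/3-m}).\tag{4}$$

We set

$$Z=2^{p/2}e^{-p\epsilon}(1-e^{-p\eta})=O\bigl(2^{p/2}pm\epsilon^2e^{-p\epsilon}\bigr).$$

*Let $p$ be odd.* The left side of (4) is $X+Z$, where

$$X=s^p-(2/s)^p=2^{p/2+1}\sinh p\epsilon\ge2^{p/2+1}p\epsilon .$$

By (3),

$$Z/X=O\bigl(\epsilon\log(1/\epsilon)\,e^{-p\epsilon}\bigr)=O(\log p/p).$$

The two error terms of (4), divided by $X$, are of orders $\rho^m(\sqrt2\rho)^{m-p}\le\rho^p$ and $2^{-p/6}$. This proves (ii) in this case.

*Let $p$ be even.* The left side of (4) is $X-Z$, where

$$X=\bigl(s^{p/2}-(2/s)^{p/2}\bigr)^2=2^{p/2+2}\sinh^2(p\epsilon/2).$$

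There are at least two odd gaps, so $u:=p-2m\ge-2$ by Lemma 1. Put $\Omega=2^{p/2}\epsilon^2\asymp2^{u/2}$. Then $X\ge p^2\Omega$. The quantities $p$, $p\rho^{-u}$ and $p2^{p/3-m}$ are all $O(p\Omega)$, so

$$2pk=X-Z+O(p\Omega).\tag{5}$$

Suppose first that $m\le4\log_2p$. Then $Z+p\Omega=O(X\log p/p)$, so $X=2pk\,(1+O(\log p/p))$. It follows that $\log_2k\ge p/2-O(\log p)$. Since also $k\le2^p$, we obtain (iii).

Suppose now that $m>4\log_2p$. Then $\epsilon=O(p^{-2})$, which gives $X=p^2\Omega+O(\Omega)$ and $Z=p\Omega\,(2m+O(1))$. So (5) becomes

$$2k=\Omega\,(u+O(1)).$$

If $u$ is bounded, then $k$ is bounded and $X\asymp p^2$, in agreement with (iii). If $u$ is large, then $\log_2k=u/2+\log_2u+O(1)$. Hence $\log_2(k+1)<p/2$ and $u=2\log_2k+O(\log\log k)$. Substituting in $X=2kp^2/(u+O(1))$ gives (iii).

**All cases with $m<m_0$.** The pattern $RL^{m_0-2}C$ in case (i), or $RLR^{m_0-3}C$ in the other cases, lies between $W$ and $K(\mu_*)$. By monotonicity and (2) or (3), $s$ is bounded away from $s(\mu_*)$. In particular (2) and the first part of (3) hold for all $m$.

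Theorem 4, applied at $\mu$ and $\mu_*$, gives $2pk=2^p-s^p+O(2^{p/2})$ in case (i), and $2pk=s^p+O(2^{p/2})$ in the other cases. The left sides of (ii) and (iii) are also $s^p+O(2^{p/2})$, and in (iii) the minimum equals $p/2$. All three formulas follow, with exponentially small relative error. ◀

### 4.1 Consequences of Theorems 3 and 5

Solving Theorem 5(ii) for $\log s$ gives the entropy at the $k$-th window of odd period $p$, for every $k$:

$$h_{\rm top}=\frac{\log2}{2}+\frac{1+O(\log p/p)}{p}\,\operatorname{arsinh}\Bigl(\bigl(k-\tfrac12\bigr)\,p\,2^{-p/2}\Bigr).$$

The dependence on $k$ changes from linear to logarithmic at $k\approx2^{p/2}/p$.

**Corollary to Theorem 3.** *Let $s>1$ be the growth rate of a post-critically finite unimodal map. Every Galois conjugate $z\ne s$ of $s$ satisfies $|z|\le\sqrt2$, with equality only for $s=\sqrt2$.*

**Proof.** The kneading sequence of the map is some $K(\mu)$, and $s=s(\mu)$. The function $D_\mu$ is rational over $\mathbb Q$, with poles only on the unit circle. So if $|z|>1$, then $1/z$ is a zero of $D_\mu$. For $\mu>M_1$, Theorem 3 gives $|z|<\sqrt2$. For $\mu\le M_1$ we have $|z|\le s\le\sqrt2$. ◀

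## 5 Generalization to any $q$-periodic window

A superstable parameter in the $n$-band of a $q$-periodic window has pattern $P_{n,q}*W$, with $W$ in the canonical $0$-band. We call the growth rate of $W$ its *relative growth rate*.

### 5.1 Conjugation of cascades in an arbitrary window

**Theorem 6.** *Theorem 2 and its corollary hold in every band of every window, with $P_n$ replaced by $P_{n,q}$. Theorem 5 holds there too, with the same constants, when $p$ and $s$ are the relative period and the relative growth rate.*

**Proof.** By Theorem 1(c), the map $W\mapsto P_{n,q}*W=H_b(P_{n,q})$ is an increasing bijection from the patterns of the canonical $0$-band onto those of the given band. It multiplies periods by $2^nq$, and so it preserves the order of appearance. ◀

### 5.2 Convergence of all appearances in an arbitrary window

Fix the merging point $M=M_{n+1,q}$ and put $w=2^nq$. The sequence $K(M)$ is eventually $w$-periodic. By Theorem 1(d), the critical orbit lands on a repelling fixed point $z$ of $f_M^w$. Put

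$$\Lambda=(f_M^w)'(z),\qquad\gamma=2\log_2|\Lambda|.$$

Let $\mu^+_{p,k}>M$ be the $k$-th first appearance of relative period $p$ in the $n$-band. Let $\mu^-_{p,k}<M$ be the $k$-th last appearance of relative period $p$ in the $(n+1)$-band.

**Theorem 7.** *Uniformly in $p$ and $k$,*

$$\mu^+_{p,k}-M\asymp\begin{cases}\bigl(k\,2^{-p/2}\bigr)^{\gamma}, & k\le2^{p/2}/p,\ \ p\text{ odd},\\[4pt] \bigl(k\,2^{-p/2}/\log(k+1)\bigr)^{\gamma/2}, & k\le2^{p/2}/p,\ \ p\text{ even},\\[4pt] \bigl(p^{-1}\log(2pk\,2^{-p/2})\bigr)^{\gamma}, & k\ge2^{p/2}/p,\end{cases}\tag{6}$$

$$M-\mu^-_{p,k}\asymp\bigl(k\,2^{-p}\bigr)^\gamma,\qquad k\le2^{p-2}/p .\tag{7}$$

*If $p\to\infty$ and $k$ depends on $p$ in any way, then:*

(i) *$\mu^+_{p,k}\to M$ if and only if $\limsup k^{1/p}\le\sqrt2$;*

(ii) *$\mu^-_{p,k}\to M$ if and only if $(k')^{1/p}\to2$, where $k'$ is the order of the same orbit counted from the beginning of its band.*

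**Proof.** Let $s$ be the relative growth rate, and let $m$ be as in the proof of Theorem 5. The kneading sequence of $\mu^+_{p,k}$ first differs from $K(M)$ at place $wm$, and that of $\mu^-_{p,k}$ at place $2wm$. By Lemma 4, (3) and (2),

$$\mu^+_{p,k}-M\asymp|\Lambda|^{-m}\asymp\bigl(\log(s/\sqrt2)\bigr)^\gamma,\qquad M-\mu^-_{p,k}\asymp|\Lambda|^{-2m}\asymp\bigl(\log(2/s)\bigr)^\gamma .\tag{8}$$

For first appearances put $\epsilon=\log(s/\sqrt2)$. Theorem 5 gives

$$\sinh p\epsilon\asymp pk\,2^{-p/2}\quad(p\text{ odd}),\qquad\sinh^2\frac{p\epsilon}2\asymp\frac{p^2k\,2^{-p/2}}{\min\{\log_2(k+1),p/2\}}\quad(p\text{ even}).$$

If $k\le2^{p/2}/p$, the right sides are bounded, so each hyperbolic sine is comparable to its argument. In this range the minimum is comparable to $\log(k+1)$. If $k\ge2^{p/2}/p$, both right sides are comparable to $pk2^{-p/2}\ge1$, and so $p\epsilon\asymp\log(2pk2^{-p/2})$. Together with (8) this proves (6), and (i) follows from (6).

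For last appearances with $k\le2^{p-2}/p$ and $p$ large, Theorem 5(i) shows that $1-(s/2)^p$ is comparable to $pk2^{-p}$ and is at most $0.6$. Hence $\log(2/s)\asymp k2^{-p}$, which gives (7).

Finally, by (8), $\mu^-_{p,k}\to M$ exactly when $s\to2$. Theorem 4 gives $2pk'=s^p+O(2^{p/2})$, and $s\ge\sqrt2$. This proves (ii). ◀

The relation (8) between parameter and entropy is of a known kind; see [23]. The new information is the dependence on $k$.

## 6 Discussion and conclusions

The conjugation and convergence theorems of [2] are the case $k=1$ of Theorems 6 and 7. The Feigenbaum cascade generates exponentially many further cascades, and the binary digits of $k$ specify the harmonic to be taken. The convergence theorem holds up to an exact threshold. Fewer than $2^{p/2+o(p)}$ orbits of relative period $p$ can accumulate at a merging point from above, whereas all but a vanishing fraction of those in the next band accumulate at it from below.

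For fixed $k$, the distances to the merging point have orders $|\Lambda|^{-p}$, $|\Lambda|^{-p/2}$ and $|\Lambda|^{-2p}$ for odd first, even first and last appearances respectively. None of these rates depends on $k$, in agreement with the numerical findings of [6] for odd first appearances. A single multiplier governs both sides of the merging point. Once it has been read from a return map, (6) and (7) give the scale on which a prescribed window should be sought.

Closed formulas for the patterns have been obtained only in the ranges of Theorem 2, and not for first appearances of even period. Theorems 5 and 7 locate those orbits as well. The implied constants in the estimates have not been computed.

## Appendix

**Lemma 1.** *Let $K>RLR^\infty$ be a kneading sequence. Let $\ell_0<\ell_1<\dots$ be the places of its letters other than $R$. Call $g_j=\ell_j-\ell_{j-1}$ the gaps, and put $m=\ell_1$. Then $\ell_0=2$, $m$ is odd, and every odd gap is at least $m-2$. If $K$ is infinite, then*

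$$(1+t)D(t)=1-2t^2-Q(t),\qquad Q(t)=2\sum_{j\ge1}\sigma_jt^{\ell_j},$$

*where $\sigma_1=1$ and $\sigma_j=(-1)^{g_j-1}\sigma_{j-1}$. For a pattern $W$ the same formula holds for $\Pi_W$, with the last coefficient of $Q$ halved.*

**Proof.** The sequence must begin with $RL$. At its first difference from $RLR^\infty$ it is the larger one, so the prefix $RLR^{m-3}$ is odd. Hence $m$ is odd.

Suppose that some odd gap $g$ is less than $m-2$, and take the first such gap. The $L$ that opens it is preceded by an $R$, since otherwise an earlier gap would equal $1$. So a shift of $K$ begins with $RLR^{g-1}x$, where $x\ne R$. This shift exceeds $K=RLR^g\dots$, contradicting maximality.

The coefficient of $t^i$ in $(1+t)D$ is $\theta_i+\theta_{i-1}$. This is $0$ at an $R$ and $2\theta_{i-1}$ at an $L$. For $\Pi_W$, the coefficient at the final $C$ is $\theta_{p-1}$. The formula follows. ◀

**Lemma 2.** *We have*

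$$E_p(\mu):=-p[t^p]\log\bigl((1-t)D_\mu(t)\bigr)=2\sum_{d\mid p,\ p/d\text{ odd}}d\,N_d(\mu).\tag{9}$$

*Moreover, $D_\mu$ has $O(1)$ zeros $z$ in $|t|\le0.85$, and $2pN_p(\mu)=\sum z^{-p}+O(2^{p/3})$.*

**Proof.** Formula (9) is a form of the zeta function identity of [13]. It follows on taking logarithms in

$$(1-t)D_\mu(t)=\prod_{d\ge1}\Bigl(\frac{1-t^d}{1+t^d}\Bigr)^{N_d(\mu)} .$$

To check this product, work modulo $t^{i+1}$. Both sides equal $1$ for $\mu<2$, and they change only at the finitely many superstable parameters of period $d\le i$. There, by Theorem 1(a), the determinant passes from $\Pi_W/(1-t^d)$ to $\Pi_W/(1+t^d)$. So both sides acquire the same factor.

Since $E_d(4)=2^d$, we have $2dN_d(\mu)\le2^d$. Hence $E_p=2pN_p+O(2^{p/3})$.

The function $g=(1-t)D_\mu$ has $g(0)=1$ and is uniformly bounded on $|t|\le0.95$. Jensen's formula bounds the number of its zeros in $|t|\le0.85$. By the maximum principle, $g_1=g/\prod(1-t/z)$ is also uniformly bounded on $|t|\le0.95$, and it has no zeros in $|t|\le0.85$. The Borel-Carathéodory inequality then bounds $\log g_1$ on $|t|\le0.82$. Therefore $E_p=\sum z^{-p}+O(p\,0.82^{-p})$, and this error is $O(2^{p/3})$. ◀

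**Lemma 3.** *Let $\rho=0.9$, and let $G_0$ be $1-2t$ or $1-2t^2$. Let $Q$ be a real polynomial of degree at most $p$, divisible by $t^m$, with coefficients of modulus at most $2$. Suppose that $m$ exceeds a suitable absolute constant. Then the zeros of $G=G_0-Q$ in $|t|\le\rho$ consist of one real zero $z=z_0+O(|z_0|^m)$ for each zero $z_0$ of $G_0$, and*

$$-p[t^p]\log G=\sum z^{-p}+O(p\rho^{2m-p}).$$

**Proof.** On the disc, $|Q(t)|\le20|t|^m$. Rouché's theorem gives exactly one zero near each $z_0$ and no others, and these zeros are real by symmetry. From $G_0(z)=Q(z)$ we get $z-z_0=O(|z|^m)=O(\rho^m)$. Hence $|z|^m=O(|z_0|^m)$, which gives the stated estimate.

Put $F=Q/G_0$, which is $O(\rho^m)$ on $|t|=\rho$. Integrating over this circle, first by residues and then by parts,

$$\sum z^{-p}+p[t^p]\log G=\frac1{2\pi i}\oint\frac{G'}{G}\,\frac{dt}{t^p}=\frac1{2\pi i}\oint\frac{G_0'}{G_0}\,\frac{dt}{t^p}+\frac p{2\pi i}\oint\log(1-F)\,\frac{dt}{t^{p+1}} .$$

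The functions $t^{-p}G_0'/G_0$ and $t^{-p-1}F$ have no poles outside the circle and are $O(t^{-2})$ at infinity. So their integrals vanish. What remains is the integral involving $\log(1-F)+F=O(\rho^{2m})$. ◀

**Lemma 4.** *With the notation of Section 5.2, if $K(\mu)$ first differs from $K(M)$ at place $j$, then $|\mu-M|\asymp|\Lambda|^{-j/w}$.*

**Proof.** The argument is the usual one at a Misiurewicz point [12, 19]. Outside a neighborhood of $M$, the place $j$ is bounded, by Theorem 1(a) and (d). So let $\mu$ be near $M$.

Linearize $f_\mu^w$ at $z(\mu)$ by a coordinate $\phi_\mu$ depending analytically on $\mu$, and let $\Lambda(\mu)$ be the multiplier. Fix a small $\alpha>0$. By Theorem 1(d), $|\phi_\mu(f_\mu^\ell(1/2))|\asymp|\mu-M|$. Let $\nu$ be the number of iterates of $f_\mu^w$ that this point needs to leave $|\phi_\mu|<\alpha$. Then

$$|\mu-M|\,|\Lambda(\mu)|^\nu\asymp1 .$$

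Since $\nu=O(\log(1/|\mu-M|))$ and $\Lambda(\mu)=\Lambda+O(|\mu-M|)$, we may replace $\Lambda(\mu)$ by $\Lambda$. Until the exit the two kneading sequences agree, so $j\ge w\nu$.

The exit point lies in the compact set $\alpha\le|\phi_\mu|\le2|\Lambda|\alpha$. For $\mu=M$, every point $x$ of this set has an iterate lying strictly on the opposite side of $1/2$ from the corresponding iterate of $z$. If the orbit of $x$ avoids $1/2$, this follows from Theorem 1(d). Otherwise the orbit goes on to follow $K(M)$, which is not periodic, whereas the itinerary of $z$ is periodic.

This condition is open in $(x,\mu)$. By compactness it is met within a bounded time for all $\mu$ near $M$. Thus $j=w\nu+O(1)$. ◀

## References

[1] N. Metropolis, M. L. Stein, P. R. Stein. On finite limit sets for transformations on the unit interval. *J. Comb. Theory A* 15 (1973), 25–44.

[2] J. San Martín, D. Rodríguez-Pérez. Conjugation of cascades. arXiv:nlin/0612007.

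[3] J. San Martín. Intermittency cascade. *Chaos, Solitons and Fractals* 32 (2007), 816–831.

[4] G. Pastor, M. Romera, F. Montoya. On the calculation of Misiurewicz patterns in one-dimensional quadratic maps. *Physica A* 232 (1996), 536–553.

[5] J. San Martín, A. González Gómez, F. Blasco. The morphology of MSS-sequences in a wide class of unimodal maps, its structure and decomposition. arXiv:1706.07676.

[6] U. G. Abdulla, R. U. Abdulla, M. U. Abdulla, N. H. Iqbal. Second minimal orbits, Sharkovski ordering and universality in chaos. arXiv:1610.00814.

[7] U. G. Abdulla, R. U. Abdulla, M. U. Abdulla, N. H. Iqbal. Classification of the second minimal odd periodic orbits in the Sharkovskii ordering. arXiv:1701.02695.

[8] L. Jonker. Periodic orbits and kneading invariants. *Proc. London Math. Soc.* 39 (1979), 428–450.

[9] B.-S. Du. The minimal number of periodic orbits of periods guaranteed in Sharkovskii's theorem. *Bull. Austral. Math. Soc.* 31 (1985), 89–103; arXiv:0706.2297.

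[10] T. Geisel, J. Nierwetberg. Universal fine structure of the chaotic region in period-doubling systems. *Phys. Rev. Lett.* 47 (1981), 975–978.

[11] H. Hurwitz, M. Frame, D. Peak. Scaling symmetries in nonlinear dynamics: a view from parameter space. *Physica D* 81 (1995), 23–31.

[12] J.-P. Eckmann, H. Epstein. Scaling of Mandelbrot sets generated by critical point preperiodicity. *Commun. Math. Phys.* 101 (1985), 283–289.

[13] J. Milnor, W. Thurston. On iterated maps of the interval. *Lect. Notes Math.* 1342, Springer, 1988, 465–563.

[14] G. Tiozzo. Metrics on trees I. The tower algorithm for interval maps. arXiv:2112.02398.

[15] W. Thurston. Entropy in dimension one. arXiv:1402.2008.

[16] D. J. Thompson. Generalized β-transformations and the entropy of unimodal maps. arXiv:1602.03518.

[17] B. Derrida, A. Gervois, Y. Pomeau. Iteration of endomorphisms on the real axis and representation of numbers. *Ann. Inst. H. Poincaré A* 29 (1978), 305–356.

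[18] P. Collet, J.-P. Eckmann. *Iterated Maps on the Interval as Dynamical Systems.* Birkhäuser, 1980.

[19] A. Douady, J. H. Hubbard. On the dynamics of polynomial-like mappings. *Ann. Sci. École Norm. Sup.* 18 (1985), 287–343.

[20] W. de Melo, S. van Strien. *One-Dimensional Dynamics.* Springer, 1993.

[21] B. Solomyak. Conjugates of beta-numbers and the zero-free domain for a class of analytic functions. *Proc. London Math. Soc.* 68 (1994), 477–498.

[22] F. Beaucoup, P. Borwein, D. W. Boyd, C. Pinner. Multiple roots of $[-1,1]$ power series. *J. London Math. Soc.* 57 (1998), 135–147.

[23] N. Dobbs, N. Mihalache. Diabolical entropy. arXiv:1610.02563.
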